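\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\os}{\overline{\sigma}}
\newcommand{\mle}{\hat{\sigma}^2_{\delta,\epsilon}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Sharp Subsampling Thresholds and Minimax Rates for\\ Multiscale Fractional Ornstein--Uhlenbeck Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

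\begin{abstract}
We estimate the diffusion coefficient of the homogenization limit of a kinetic fractional Brownian motion with scale parameter $\epsilon$, observed with step $\delta$. Alonso-Martin, Boedihardjo and Papavasiliou proved that the maximum likelihood estimator of the limit is consistent for $\delta=\epsilon^\alpha$ with $0<\alpha<\min\{1,H/(1-H)\}$. We show that, for every Hurst index $H\in(0,1)$, its $L^2$ error is of exact order $(1\wedge\epsilon/\delta)^{2H}+\delta^{1/2}$. Consistency therefore holds precisely for $0<\alpha<1$, and the best exponent is $\alpha=4H/(4H+1)$. We also identify the bias and prove a central limit theorem in all sampling regimes. We then construct an estimator that uses neither $\epsilon$ nor $H$ and has error $\sqrt\epsilon+\sqrt\delta\,(1+|\log\delta|)$, and we prove that this rate is minimax optimal. The main tool is a frequency-by-frequency bound on the inverse covariance matrix of fractional Gaussian noise.
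\end{abstract}

\noindent\textbf{Keywords:} multiscale fractional Ornstein--Uhlenbeck process; subsampling; minimax rate; Christoffel function.\\
\textbf{MSC2020:} 62M09; 62F12; 62C20; 60G22.

\section{Introduction}

A light particle driven by noise has a velocity that relaxes on a very short time scale $\epsilon$. Over longer times its position is well described by a homogenized equation in which the velocity no longer appears. The measurements, however, come from the particle, whose path is smooth below the scale $\epsilon$. As in many multiscale systems, the model to be fitted and the data disagree at the frequencies that are usually the most informative.

For systems driven by Brownian motion, Pavliotis and Stuart \cite{PS} showed that the Maximum Likelihood Estimators (MLE) of the homogenized model are biased unless the data are subsampled. For multiscale Ornstein--Uhlenbeck systems, Zhang and Papavasiliou \cite{ZP} found the optimal step $\delta=\epsilon^{2/3}$ for the diffusion coefficient. Since $\epsilon$ is rarely known, several alternatives have been proposed in the Brownian setting: bias correction \cite{ABJT}, estimators based on extrema \cite{MP} or on filtered data \cite{GZ}, and a data-driven choice of step \cite{LSTW}.

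The fractional case was taken up by Alonso-Martin, Boedihardjo and Papavasiliou \cite{ABP}; see also their survey \cite{ABPsurvey}. They consider the kinetic fractional Brownian motion, whose homogenization limit is $\os B^H$ \cite{GL}, and the MLE of $\os^2$ computed with step $\delta=\epsilon^\alpha$. They prove that it is consistent if $0<\alpha<\min\{1,H/(1-H)\}$ and that it vanishes if $\alpha>\max\{1,2(1-H)\}$. For $H<1/2$ this leaves a gap, and their simulations point to $\alpha=1$ as the threshold. Optimizing their error bounds gives the rate $\epsilon^{H/(2H+1)}$ for $H\ge1/2$ and $\epsilon^{H/(3-2H)}$ for $H<1/2$. More recently, Alonso-Martin \cite{AM} proved consistency of subsampled quadratic variations for nonlinear functionals of the fast process. The limits there are Wiener or Hermite processes, with self-similarity index at least $1/2$.

We first give a complete description of the MLE. The threshold is $\alpha=1$ for every $H\in(0,1)$. We bound the error from above and below by the same quantity, compute its leading constants, and prove asymptotic normality below, at and above the threshold. The best rate that subsampling can give is exactly $\epsilon^{2H/(4H+1)}$. We then show that this rate can be beaten, and we determine the minimax rates for $\os^2$ and $H$ when $\os^2$, $H$ and $\epsilon$ are all unknown, for every ratio $\epsilon/\delta$. On a sufficiently fine grid the rate for $\os^2$ is $\epsilon^{1/2}$, whatever the value of $H$. For $H=0.1$, for instance, the exponent of $\epsilon$ is $1/28$ in \cite{ABP}, $1/7$ for the optimally subsampled MLE, and $1/2$ for the new estimator.

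The proofs in \cite{ABP} use the spectral norm of the inverse covariance matrix of fractional Gaussian noise. For $H<1/2$ that norm is governed by the lowest frequencies, where the multiscale error is smallest, so we estimate the inverse at each frequency separately. This is done with the extremal characterization of the Christoffel function and its comparison with Fej\'er means, which are classical in the theory of orthogonal polynomials \cite{MNT,Simon}. Related trace approximations for Toeplitz matrices are found in \cite{Dahlhaus,CM}; we prove the ones we need directly. Our estimator is built from the generalized quadratic variations of Istas and Lang \cite{IL}, and moment equations were used for a directly observed fractional Ornstein--Uhlenbeck process in \cite{HH}. The lower bounds use Le Cam's two-point method \cite{Tsybakov}. For fractional Brownian motion itself, the logarithmic cost of not knowing $H$ is known from Brouste and Fukasawa \cite{BF}.

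\section{Preliminaries}

\begin{definition}
A \textbf{fractional Brownian motion} with Hurst index $H\in(0,1)$ is a centred Gaussian process $(B^H_t)_{t\in\R}$ with continuous paths, $B_0^H=0$ and $\E[(B^H_t-B^H_s)^2]=|t-s|^{2H}$.
\end{definition}

\begin{definition}
For $\epsilon,\sigma_1,\sigma_2>0$, the \textbf{kinetic fractional Brownian motion} is the process $X^\epsilon$ given by
\begin{equation}\label{eq:model}
dX^\epsilon_t=\sigma_1\epsilon^{H-1}Y^\epsilon_t\,dt,\qquad
dY^\epsilon_t=-\frac1\epsilon Y^\epsilon_t\,dt+\frac{\sigma_2}{\epsilon^H}\,dB^H_t,
\end{equation}
where $X_0^\epsilon=x_0$ is deterministic and $Y^\epsilon$ is the stationary solution of the second equation.
\end{definition}

With $\os=\sigma_1\sigma_2$ we have $X^\epsilon_t-x_0=\os B^H_t-\sigma_1\epsilon^H(Y^\epsilon_t-Y^\epsilon_0)$, so the homogenization limit is $\os B^H$. Put $c_H=\Gamma(2H+1)\sin(\pi H)$.

\begin{proposition}[{\cite[Remark 2.4]{CKM}}]\label{prop:CKM}
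For $\theta,\sigma>0$ and $H\in(0,1)$, the stationary solution of $dY_t=-\theta Y_t\,dt+\sigma\,dB^H_t$ is a centred Gaussian process with
\[
\E[Y_0Y_t]=\frac{\sigma^2c_H}{2\pi}\int_\R e^{itx}\frac{|x|^{1-2H}}{\theta^2+x^2}\,dx .
\]
\end{proposition}

\subsection{The MLE for $\os^2$}

We observe $X^\epsilon_{j\delta}$ for $0\le j\le N$, where $T=N\delta$ is fixed and $0<\epsilon\le T$. Throughout,
\[
r=\frac\epsilon\delta,\qquad M=\frac{T}{\delta\vee\epsilon}=\frac N{1\vee r}\ge1 .
\]
Let $\Delta_\delta X^\epsilon\in\R^N$ be the vector of increments and let $P$ be the covariance matrix of $\Delta_\delta B^H$. The estimator of \cite{ABP} is
\[
\mle=\frac1N(\Delta_\delta X^\epsilon)^\top P^{-1}\Delta_\delta X^\epsilon .
\]

\subsection{Spectral densities}

For a $2\pi$-periodic function $g$ write $\av g=\frac1{2\pi}\int_{-\pi}^\pi g(\lambda)\,d\lambda$, and let $\cT_N(g)$ be the $N\times N$ matrix with entries $\av{e^{i(j-k)\lambda}g}$. For $r\ge0$ and $\lambda_k=\lambda+2\pi k$, set
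\[
s_r(\lambda)=\sum_{k\in\Z}\frac{|\lambda_k|^{-1-2H}}{1+r^2\lambda_k^2},\qquad
f_r(\lambda)=4c_H\sin^2(\lambda/2)\,s_r(\lambda),\qquad h_r=\frac{f_r}{f_0}=\frac{s_r}{s_0}.
\]
By Proposition \ref{prop:CKM}, the derivative of $X^\epsilon$ has spectral measure $\frac{\os^2c_H}{2\pi}\frac{|x|^{1-2H}}{1+\epsilon^2x^2}dx$. Integrating over grid intervals, substituting $\xi=\delta x$ and folding $\R$ onto $[-\pi,\pi]$ gives
\begin{equation}\label{eq:cov}
\operatorname{Cov}(\Delta_\delta X^\epsilon)=\os^2\delta^{2H}\cT_N(f_r),\qquad P=\delta^{2H}\cT_N(f_0),
\end{equation}
the second identity being the limit $\epsilon\to0$ of the first. The results are expressed through
\[
\Phi_H(r)=\av{h_r},\qquad \kappa_H=\frac{\av{1/s_0}}{2\sin(\pi H)} .
\]
The function $\Phi_H$ is continuous and decreases strictly from $\Phi_H(0)=1$ to $0$. In the Brownian case, $\Phi_{1/2}(r)=1-r(1-e^{-1/r})$ and $\kappa_{1/2}=1$.

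We write $a\lesssim b$ for $a\le Cb$, $a\asymp b$ for $a\lesssim b\lesssim a$, and $a\sim b$ for $a/b\to1$. Constants depend only on $H$, except in Sections \ref{sec:minimax}, \ref{sec:upper} and \ref{sec:lower}.

\section{Main results}

\subsection{The bias at every sampling rate}

The first result identifies what the MLE estimates, with or without subsampling.

\begin{theorem}\label{thm:bias}
Let $0<H<1$. For all $N\ge1$ and $0<\epsilon\le T$,
\begin{equation}\label{eq:relative}
\left\|\frac{\mle}{\os^2\,\Phi_H(\epsilon/\delta)}-1\right\|_{L^2}\lesssim\sqrt{\frac{\delta\vee\epsilon}{T}} .
\end{equation}
If $\epsilon\to0$ and $\delta\to0$, at arbitrary relative speeds, then
\begin{equation}\label{eq:clt}
\sqrt{\frac{N}{2\av{h_r^2}}}\left(\frac{\mle}{\os^2}-\Phi_H(r)\right)\xrightarrow{\ d\ }\mathcal N(0,1).
\end{equation}
Moreover, $1-\Phi_H(r)\sim\kappa_Hr^{2H}$ as $r\to0$, and $\Phi_H(r)\sim1/(2r)$ as $r\to\infty$.
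\end{theorem}

In particular, let $\epsilon\to0$. If $\epsilon/\delta\to\rho\in(0,\infty)$, the MLE converges in $L^2$ to $\os^2\Phi_H(\rho)<\os^2$. If $\epsilon/\delta\to\infty$, it vanishes, and $(2\epsilon/\delta)\,\mle\to\os^2$ in $L^2$ for every $H$.

\subsection{Consistency and optimal subsampling}

\begin{theorem}\label{thm:main}
Let $0<H<1$.
\begin{enumerate}
\item[(i)] For all $N\ge1$ and $0<\epsilon\le T$,
\[
\big\|\mle-\os^2\big\|_{L^2}\asymp\os^2\left(\Big(1\wedge\frac\epsilon\delta\Big)^{2H}+\sqrt{\frac\delta T}\right).
\]
Hence $\mle\to\os^2$ in $L^2$ if and only if $\delta\to0$ and $\epsilon/\delta\to0$.
\item[(ii)] If $N\to\infty$ and $r\to0$, then $\E[(\mle-\os^2)^2]\sim\os^4(\kappa_H^2r^{4H}+2/N)$. If in addition $\sqrt N\,r^{2H}\to\gamma\in[0,\infty)$, then
\[
\sqrt N\big(\mle/\os^2-1\big)\xrightarrow{\ d\ }\mathcal N(-\kappa_H\gamma,2).
\]
\item[(iii)] Let $\delta_*=(2H\kappa_H^2T\epsilon^{4H})^{1/(4H+1)}$. As $\epsilon\to0$,
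\[
\inf_{N\ge1}\E[(\mle-\os^2)^2]\sim\os^4\,\frac{4H+1}{2H}\,\frac{\delta_*}{T},
\]
and any choice $\delta\sim\delta_*$ attains this value asymptotically.
\end{enumerate}
\end{theorem}

For $\delta\asymp\epsilon^\alpha$, the MLE is thus consistent exactly when $0<\alpha<1$. The optimal exponent is $\alpha=4H/(4H+1)$, which gives an error of order $\epsilon^{2H/(4H+1)}$. At $H=1/2$ we recover the exponent $2/3$ of \cite{ZP}.

\subsection{Optimal estimation with unknown $\epsilon$ and $H$}\label{sec:minimax}

Fix compact intervals $I\subset(0,1)$ and $J\subset(0,\infty)$ with nonempty interiors. In the next two theorems and their proofs, constants depend only on $I$, $J$ and $T$, and also on $H$ in the statements where $H$ is known.

\begin{theorem}\label{thm:upper}
The estimators $\tilde H$ and $\tilde\sigma^2$ of Definition \ref{def:est}, which use only the observations, the grid and the intervals $I$ and $J$, satisfy
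\[
\|\tilde H-H\|_{L^2}\lesssim\sqrt\delta,\qquad
\|\tilde\sigma^2-\os^2\|_{L^2}\lesssim\sqrt\epsilon+\sqrt\delta\,(1+|\log\delta|)
\]
for all $N\ge1$ and all $(H,\os^2,\epsilon)\in I\times J\times(0,T]$. The version of $\tilde\sigma^2$ for known $H$ has error $\lesssim\sqrt\epsilon+\sqrt\delta$.
\end{theorem}

None of these rates can be improved, even if $\epsilon$ is known up to a factor of two.

\begin{theorem}\label{thm:lower}
Let $N\ge1$, $0<\epsilon_0\le T$ and $\Theta=I\times J\times[\epsilon_0/2,\epsilon_0]$. Any estimators $\check H$ and $\check\sigma^2$ based on $(X^\epsilon_{j\delta})_{0\le j\le N}$ satisfy
\[
\sup_{(H,\os^2,\epsilon)\in\Theta}\|\check H-H\|_{L^2}\gtrsim\sqrt\delta,\qquad
\sup_{(H,\os^2,\epsilon)\in\Theta}\|\check\sigma^2-\os^2\|_{L^2}\gtrsim\sqrt{\epsilon_0}+\sqrt\delta\,(1+|\log\delta|).
\]
If $H$ is fixed and known, the second bound holds with $\sqrt{\epsilon_0}+\sqrt\delta$ on the right. If moreover the whole path on $[0,T]$ is observed, it holds with $\sqrt{\epsilon_0}$.
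\end{theorem}

\subsection{Auxiliary tools: pointwise bounds on $P^{-1}$}

The weight that the MLE gives to the frequency $\lambda$ is
\[
w_N(\lambda)=\frac{\delta^{2H}f_0(\lambda)}{N}\sum_{j,k=1}^N(P^{-1})_{jk}\,e^{i(j-k)\lambda}.
\]
The following lemma says that this weight is nearly uniform. It takes the place of the spectral norm bound of \cite{ABP}.

\begin{lemma}\label{lem:weight}
For $0<H<1$ and $N\ge1$, the function $w_N$ is positive on $0<|\lambda|\le\pi$ and $\av{w_N}=1$. Moreover,
\[
|w_N(\lambda)-1|\lesssim\frac1{N|\lambda|}\quad\text{if }\frac1N\le|\lambda|\le\pi,\qquad
w_N(\lambda)\lesssim(N|\lambda|)^{1-2H}\quad\text{if }0<|\lambda|\le\frac1N .
\]
Consequently, for $0\le r\le N$,
\begin{equation}\label{eq:L1}
\av{\frac{|w_N-1|}{1+r^2\lambda^2}}\lesssim\frac{1+\log M}{N}.
\end{equation}
\end{lemma}

\section{Proof of Lemma \ref{lem:weight}}

\subsection{Estimates on the spectral densities}

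\begin{lemma}\label{lem:symbol}
Let $0<|\lambda|\le\pi$.
\begin{enumerate}
\item[(a)] $f_0$ is smooth off $2\pi\Z$, $f_0(\lambda)\asymp|\lambda|^{1-2H}$, and $|f_0^{(n)}(\lambda)|\lesssim|\lambda|^{1-2H-n}$ for $n=1,2$.
\item[(b)] The function $\omega(\lambda)=|\lambda|^{-1-2H}/s_0(\lambda)$ satisfies $\omega\gtrsim1$ and $\omega(\lambda)\to1$ as $\lambda\to0$. For all $r\ge0$,
\[
\frac{\omega(\lambda)}{1+r^2\lambda^2}\le h_r(\lambda)\le\frac1{1+r^2\lambda^2}.
\]
\item[(c)] For $0<r\le1$ we have $r^{2H}/s_0\lesssim1-h_r\lesssim r^{2H}$. As $r\to0$, $r^{-2H}(1-h_r)$ converges pointwise to $1/(2\sin(\pi H)s_0)$.
\end{enumerate}
The constants in (a) and (b) are uniform for $H$ in compact subsets of $(0,1)$.
\end{lemma}

\begin{proof}
The functions $s_0(\lambda)-|\lambda|^{-1-2H}$ and $\sin^2(\lambda/2)/\lambda^2$ are positive and smooth in $(H,\lambda)\in(0,1)\times(-2\pi,2\pi)$. This gives (a) and the claims about $\omega$. The lower bound in (b) comes from the term $k=0$ of $s_r$, and the upper bound from $|\lambda_k|\ge|\lambda|$.

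For (c), let $\varphi(x)=|x|^{1-2H}/(1+x^2)$, so that $\int_\R\varphi=\pi/\sin(\pi H)$ and
\[
s_0(\lambda)-s_r(\lambda)=r^{2H+1}\sum_{k\in\Z}\varphi(r\lambda_k).
\]
The term $k=0$ lies between $0$ and $\pi^2r^2s_0(\lambda)$. The other terms add up to $\frac{r^{2H}}{2\pi}\int_\R\varphi_{r,\lambda}$, where $\varphi_{r,\lambda}(x)=\varphi(r\lambda_k)$ if $x/r\in[2\pi k-\pi,2\pi k+\pi)$ with $k\ne0$, and $\varphi_{r,\lambda}(x)=0$ otherwise. On such an interval $|r\lambda_k/x|\in[1/3,3]$, so $\varphi_{r,\lambda}(x)\asymp\varphi(x)$ for $|x|>\pi r$. Since $s_0\gtrsim1$, the two bounds follow. Also $\varphi_{r,\lambda}(x)\to\varphi(x)$ for $x\neq0$ as $r\to0$, and dominated convergence gives the limit.
\end{proof}

\subsection{The Christoffel function}

Let $\cP_N$ be the complex span of $e^{ik\lambda}$, $0\le k<N$. Let $f>0$ be even, with $f$ and $1/f$ integrable. Write $L^2(f)$ for the space with inner product $\av{p\bar qf}$, let $\Pi$ be its orthogonal projection onto $\cP_N$, and let $p_1,\dots,p_N$ be an orthonormal basis of $\cP_N$. The reciprocal of the Christoffel function is
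\begin{equation}\label{eq:K}
K_N^f(\lambda)=\sup_{0\ne p\in\cP_N}\frac{|p(\lambda)|^2}{\av{|p|^2f}}=\sum_{j=1}^N|p_j(\lambda)|^2=\sum_{j,k}(\cT_N(f)^{-1})_{jk}\,e^{i(j-k)\lambda}.
\end{equation}
Both equalities follow from the Cauchy--Schwarz inequality, since $\cT_N(f)$ is the Gram matrix of the exponentials. In particular $w_N=f_0K_N^{f_0}/N$, so $w_N>0$ and $\av{w_N}=1$.

For a real even $g\in L^2(f)$, the matrix $\cT_N(f)^{-1}\cT_N(gf)$ represents the self-adjoint operator $p\mapsto\Pi(gp)$ on $\cP_N$. Its eigenvalues $\mu_1,\dots,\mu_N$ therefore lie between $\inf g$ and $\sup g$. Computing in the basis $(p_j)$, and writing $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm, we get
\begin{equation}\label{eq:traces}
\sum_j\mu_j=\av{gK_N^ff},\qquad
\sum_j\mu_j^2=\av{g^2K_N^ff}-\|(1-\Pi)g\Pi\|_{HS}^2 .
\end{equation}

Let $D_\lambda(t)=\sum_{k=0}^{N-1}e^{ik(t-\lambda)}$. Then $|D_\lambda(t)|^2=NF_N(t-\lambda)$, where the Fej\'er kernel $F_N$ is even and satisfies $\av{F_N}=1$ and $0\le F_N(t)\le\min\{N,\pi^2/(Nt^2)\}$ for $|t|\le\pi$. Put $F_N*g(\lambda)=\av{F_N(\cdot-\lambda)g}$. We have
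\begin{equation}\label{eq:sandwich}
\frac1{F_N*f}\le\frac{K_N^f}{N}\le F_N*(1/f).
\end{equation}
For the left inequality take $p=D_\lambda$ in \eqref{eq:K}. For the right one, note that every $p\in\cP_N$ satisfies
$|p(\lambda)|^2=|\av{p\overline{D_\lambda}}|^2\le\av{|p|^2f}\av{|D_\lambda|^2/f}$.

\subsection{Fej\'er means}

Let $g=f_0$ and $a=1-2H$, or $g=1/f_0$ and $a=2H-1$. In both cases $|a|<1$. By Lemma \ref{lem:symbol}(a), $g(x)\asymp\|x\|^a$ and $|g''(x)|\lesssim\|x\|^{a-2}$, where $\|x\|$ is the distance from $x$ to $2\pi\Z$. For $0<|\lambda|\le\pi$ we bound
\[
F_N*g(\lambda)-g(\lambda)=\frac1{2\pi}\int_{-\pi}^\pi F_N(t)\big(g(\lambda+t)-g(\lambda)\big)\,dt
\]
from above, in three ranges of $t$.

On $|t|\le|\lambda|/2$ we symmetrize in $t$ and use $|g(\lambda+t)+g(\lambda-t)-2g(\lambda)|\lesssim t^2|\lambda|^{a-2}$. In the other two ranges we drop $-g(\lambda)$. The range $|\lambda|/2<|t|\le2|\lambda|$ contributes at most a constant times $N^{-1}\lambda^{-2}\int_0^{3|\lambda|}x^a\,dx$. On $2|\lambda|<|t|\le\pi$ we have $\|\lambda+t\|\asymp|t|$, and the contribution is at most a constant times $N^{-1}\int_{2|\lambda|}^\infty t^{a-2}\,dt$. Each of the three contributions is $\lesssim N^{-1}|\lambda|^{a-1}$, so
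\[
F_N*g(\lambda)\le g(\lambda)\Big(1+\frac C{N|\lambda|}\Big).
\]
Inserting both choices of $g$ in \eqref{eq:sandwich} gives
\[
\Big(1+\frac C{N|\lambda|}\Big)^{-1}\le w_N(\lambda)\le1+\frac C{N|\lambda|},
\]
which is the first bound of Lemma \ref{lem:weight}. For $|\lambda|\le1/N$, splitting at $|t|=2/N$ gives
\[
F_N*g(\lambda)\lesssim N\int_0^{3/N}x^a\,dx+\frac1N\int_{2/N}^\infty t^{a-2}\,dt\lesssim N^{-a}.
\]
With $g=1/f_0$, this and \eqref{eq:sandwich} give the second bound. In particular,
\begin{equation}\label{eq:mass}
\int_{|\lambda|\le1/N}w_N\lesssim\frac1N,\qquad w_N(\lambda)\lesssim1\quad\text{for }\frac1N\le|\lambda|\le\pi .
\end{equation}
Finally, the left side of \eqref{eq:L1} is at most a constant times
\[
\frac1N+\frac1N\int_{1/N}^\pi\frac{d\lambda}{\lambda(1+r^2\lambda^2)}\lesssim\frac{1+\log M}N,
\]
as one sees by splitting the integral at $1/(1\vee r)$. \qed

\section{Proof of Theorem \ref{thm:bias}}

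\begin{proof}
\emph{The function $\Phi_H$.} Its behaviour at $0$ follows from Lemma \ref{lem:symbol}(c) by bounded convergence. By Lemma \ref{lem:symbol}(b), $h_r(x/r)\le1/(1+x^2)$ for $|x|\le\pi r$, and $h_r(x/r)\to1/(1+x^2)$ as $r\to\infty$. Hence $r\Phi_H(r)=\frac1{2\pi}\int_{-\pi r}^{\pi r}h_r(x/r)\,dx\to1/2$. The same lemma gives, for all $r$,
\begin{equation}\label{eq:size}
N\Phi_H(r)\asymp N\av{h_r^2}\asymp M .
\end{equation}

\emph{The $L^2$ bound.} Let $\mu_1,\dots,\mu_N\in[\inf h_r,1]$ be the eigenvalues of $\cT_N(f_0)^{-1}\cT_N(h_rf_0)$. By \eqref{eq:cov}, $\mle/\os^2$ has the law of $N^{-1}\sum_j\mu_jZ_j^2$, where the $Z_j$ are independent standard normal variables. By \eqref{eq:traces}, its mean and variance are
\begin{equation}\label{eq:moments}
\bar\mu=\frac1N\sum_j\mu_j=\av{h_rw_N},\qquad \Var\big(\mle/\os^2\big)=\frac{2S}{N^2},\quad\text{where } S=\sum_j\mu_j^2 .
\end{equation}
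Lemma \ref{lem:symbol}(b) and \eqref{eq:L1} give
\begin{equation}\label{eq:mean}
|\bar\mu-\Phi_H(r)|\lesssim(1+\log M)/N .
\end{equation}
By \eqref{eq:size}, $S\le N\bar\mu\lesssim M$, and the left side of \eqref{eq:relative} is $\lesssim(1+\log M+\sqrt S)/M\lesssim M^{-1/2}$.

\emph{The central limit theorem.} Now $M\to\infty$. We claim that $S\sim N\av{h_r^2}$. By \eqref{eq:traces} and \eqref{eq:L1},
\[
S=N\av{h_r^2}+O(1+\log M)-\|(1-\Pi)h_r\Pi\|_{HS}^2,
\]
where $\Pi$ acts in $L^2(f_0)$. We must show that the last term is $o(M)$. For any function $g$ with $0\le g\le1$, the operator $(1-\Pi)g\Pi$ is a contraction, and $\|(h_r-g)\Pi\|_{HS}^2=N\av{(h_r-g)^2w_N}$. So \eqref{eq:mass} gives
\begin{equation}\label{eq:rank}
\|(1-\Pi)h_r\Pi\|_{HS}^2\lesssim\operatorname{rank}\big((1-\Pi)g\Pi\big)+1+M(1\vee r)\av{(h_r-g)^2}.
\end{equation}
Passing to subsequences, we may assume that $r\to\rho\in[0,\infty]$.

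If $\rho<\infty$, then $M\asymp N$, and we take $g=F_d*h_\rho$ with $d=\lceil\sqrt N\rceil$. This is a trigonometric polynomial of degree less than $d$, so the rank is at most $2d=o(M)$. Both $g$ and $h_r$ converge to $h_\rho$ in $L^2(d\lambda)$, so the right side of \eqref{eq:rank} is $o(M)$.

If $\rho=\infty$, we take $g=|b_r|^{-2}$, where
\begin{equation}\label{eq:b}
b_r(\lambda)=1+r-re^{i\lambda},\qquad |b_r(\lambda)|^2=1+4r(1+r)\sin^2(\lambda/2)\asymp1+r^2\lambda^2
\end{equation}
uniformly in $r\ge0$ and $|\lambda|\le\pi$. The subspace $e^{i\lambda}|b_r|^2\cP_{N-2}$ has codimension two in $\cP_N$, and multiplication by $g$ maps it into $\cP_N$. So the rank is at most $2$. Both $g(x/r)$ and $h_r(x/r)$ converge to $1/(1+x^2)$ and are bounded by a multiple of it on $|x|\le\pi r$. Thus $r\av{(h_r-g)^2}\to0$, and the claim is proved.

In particular $S\asymp M\to\infty$. Since $\sum_j\mu_j^4\le S=o(S^2)$, Lyapunov's theorem shows that $(2S)^{-1/2}\sum_j\mu_j(Z_j^2-1)$ converges in law to $\mathcal N(0,1)$. By \eqref{eq:mean}, $N(\bar\mu-\Phi_H(r))=o(\sqrt S)$, and \eqref{eq:clt} follows.
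\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
By \eqref{eq:moments} and $\av{w_N}=1$,
\begin{equation}\label{eq:mse}
\os^{-4}\,\E[(\mle-\os^2)^2]=(1-\bar\mu)^2+\frac{2S}{N^2},\qquad 1-\bar\mu=\av{(1-h_r)w_N}.
\end{equation}

(i) Lemma \ref{lem:symbol}(c) and $0\le h_r\le1$ give $0\le1-\bar\mu\lesssim(1\wedge r)^{2H}$. Together with $S\le N$, this is the upper bound.

For the lower bound, $S\ge N\bar\mu^2$ shows that the first expression in \eqref{eq:mse} is at least $((1-\bar\mu)^2+\bar\mu^2)/N\ge1/(2N)$. Next, $h_r$ decreases in $r$, so Lemma \ref{lem:symbol}(c) gives $1-\bar\mu\gtrsim(1\wedge r)^{2H}\av{w_N/s_0}$. The numbers $\av{w_N/s_0}$ are positive. They converge to $\av{1/s_0}>0$, because $1/s_0$ is bounded and $\av{|w_N-1|}\to0$ by \eqref{eq:L1} with $r=0$. Hence they are bounded away from zero, and $1-\bar\mu\gtrsim(1\wedge r)^{2H}$.

(ii) By Lemma \ref{lem:symbol}(c) and Theorem \ref{thm:bias},
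\[
1-\bar\mu=1-\Phi_H(r)+O\big(r^{2H}\av{|w_N-1|}\big)\sim\kappa_Hr^{2H}.
\]
All the $\mu_j$ lie in $[1-Cr^{2H},1]$, so $S\sim N$. This gives the mean squared error. The limit law follows from \eqref{eq:clt}, since $\av{h_r^2}\to1$ and $\sqrt N(1-\Phi_H(r))\to\kappa_H\gamma$.

(iii) The function $\delta\mapsto\kappa_H^2(\epsilon/\delta)^{4H}+2\delta/T$ is minimized at $\delta_*$, where it equals $(2+\frac1{2H})\delta_*/T$. Since $\delta_*\to0$ and $\epsilon/\delta_*\to0$, there are admissible steps $\delta\sim\delta_*$, and (ii) applies to them. By (i), any choice of $N$ that does at least as well has $N\to\infty$ and $r\to0$. So (ii) applies to that choice too, and it cannot be asymptotically better.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

The mean square of a third difference of $X^\epsilon$ grows like the power $2H+2$ of the step below the scale $\epsilon$, and like the power $2H$ above it. The number $2$ separates these exponents for every $H$, which lets us locate $\delta\vee\epsilon$ up to a constant factor. We then remove the bias by fitting three consecutive dyadic scales.

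\subsection{Quadratic variations on dyadic scales}

Put $\delta_j=2^j\delta$, $r_j=\epsilon/\delta_j$ and $N_j=\lfloor T/\delta_j\rfloor$. When $N_j\ge3$, define
\[
Q_j=\frac1{N_j-2}\sum_{k=3}^{N_j}\Big(X^\epsilon_{k\delta_j}-3X^\epsilon_{(k-1)\delta_j}+3X^\epsilon_{(k-2)\delta_j}-X^\epsilon_{(k-3)\delta_j}\Big)^2,\qquad q_j=\E[Q_j].
\]
By \eqref{eq:cov}, these $n=N_j-2$ differences have covariance matrix $\os^2\delta_j^{2H}\cT_n(g_j)$, where $g_j=(2\sin(\lambda/2))^4f_{r_j}$. Thus
\[
q_j=\os^2\delta_j^{2H}\Psi(H,r_j),\qquad
\Psi(H,r)=\frac{c_H}{2\pi}\int_\R\frac{(2\sin(\xi/2))^6|\xi|^{-1-2H}}{1+r^2\xi^2}\,d\xi .
\]
With $A_j=\log(\os^2\delta_j^{2H})$, this reads
\begin{equation}\label{eq:G}
\log q_{j+i}=G_i(A_j,H,r_j),\qquad G_i(A,H,r)=A+2Hi\log2+\log\Psi(H,2^{-i}r).
\end{equation}

\begin{lemma}\label{lem:Q}
Let $N_m\ge3$ and $\zeta_m=\max_{0\le j\le m}|Q_j/q_j-1|$. Then $\E[\zeta_m^2]\lesssim\delta_m$. Moreover, there are $\eta\in(0,1/2)$ and $\Lambda>1$, depending only on $I$, such that on the event $\{\zeta_m\le\eta\}$, for every $j<m$,
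\begin{equation}\label{eq:test}
r_j\le1/\Lambda\ \Longrightarrow\ Q_{j+1}\le4Q_j,\qquad r_j\ge\Lambda\ \Longrightarrow\ Q_{j+1}>4Q_j .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:symbol}, $g_j\asymp|\lambda|^{5-2H}/(1+r_j^2\lambda^2)$. Hence $\sup g_j\lesssim1/(1+r_j^2)\lesssim\av{g_j}$, and
\[
\Var(Q_j/q_j)=\frac{2\tr(\cT_n(g_j)^2)}{n^2\av{g_j}^2}\le\frac{2\sup g_j}{n\av{g_j}}\lesssim\frac1n\lesssim\delta_j .
\]
Summing this geometric series over $j\le m$ gives the first claim.

By dominated convergence, $\Psi$ is continuous and positive on $I\times[0,1]$, and $r^2\Psi$ extends to a continuous positive function on $I\times[1,\infty]$. Therefore
\[
q_{j+1}/q_j=4^H\,\Psi(H,r_j/2)/\Psi(H,r_j)
\]
tends to $4^H$ as $r_j\to0$ and to $4^{H+1}$ as $r_j\to\infty$, uniformly in $H\in I$. Since $4^{\max I}<4<4^{1+\min I}$, \eqref{eq:test} holds for large $\Lambda$ and small $\eta$.
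\end{proof}

\subsection{Stability of the fit}

\begin{lemma}\label{lem:inverse}
There is $r_*\in(0,1)$, depending only on $I$, with the following property. Let $(A,H,r)$ and $(A',H',r')$ belong to $\R\times I\times(0,\infty)$, and let $d=\max_{i=0,1,2}|G_i(A,H,r)-G_i(A',H',r')|$.
\begin{enumerate}
\item[(i)] If $r,r'\le r_*$, then $|A-A'|+|H-H'|\lesssim d$.
\item[(ii)] If $r,r'\ge1/r_*$, then $|H-H'|\lesssim d$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we replace $r$ by a coordinate $u$, and we express $G_i$ through a function $\phi(H,u)$ that is $C^1$ on $I\times[0,\infty)$, up to the boundary, with $\partial_u\phi(H,0)<0$.

In case (i), let $u=r^{2H}$, $\theta=4^{-H}$ and $\phi=\log\psi$, where $\psi(H,u)=\Psi(H,u^{1/(2H)})$. Then
\[
G_i=A+2Hi\log2+\phi(H,\theta^iu).
\]
The functions $\Psi$ and $\partial_H\Psi$ are continuous on $I\times[0,\infty)$. For $r>0$, the substitution $x=r\xi$ gives
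\[
-r\,\partial_r\Psi(H,r)=r^{2H}R(H,r),\qquad R(H,r)=\frac{c_H}\pi\int_\R\Big(2\sin\frac x{2r}\Big)^6\frac{|x|^{1-2H}}{(1+x^2)^2}\,dx .
\]
The trigonometric polynomial $(2\sin(\cdot/2))^6$ has mean $20$, and the functions $|x|^{1-2H}/(1+x^2)^2$, $H\in I$, form a compact subset of $L^1(\R)$. By the Riemann--Lebesgue lemma, $R(H,r)$ converges as $r\to0$, uniformly in $H\in I$, to $\frac{20c_H}\pi\int_\R\frac{|x|^{1-2H}}{(1+x^2)^2}dx>0$. Hence
\[
\partial_u\psi=-\frac{R}{2H},\qquad \partial_H\psi=\partial_H\Psi+\frac{u\log u}{2H^2}\,R
\]
extend continuously to $u=0$, and $\phi$ has the required properties.

In case (ii), let $u=r^{-2}$, $\theta=4$ and $\phi=\log\psi$, where now
\[
\psi(H,u)=r^2\Psi(H,r)=\frac{c_H}{2\pi}\int_\R\frac{(2\sin(\xi/2))^6|\xi|^{-1-2H}}{u+\xi^2}\,d\xi .
\]
Then
\[
G_i=A+\log u+(2H+2)i\log2+\phi(H,\theta^iu).
\]
We may differentiate under the integral up to $u=0$, because $(2\sin(\xi/2))^6|\xi|^{-5-2H}$ has an integrable bound that is uniform in $H\in I$. This is the reason for taking third differences. Again $\phi$ has the required properties.

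In both cases $U=G_1-G_0$ and $V=G_2-2G_1+G_0$ are $C^1$ functions of $(H,u)\in I\times[0,1]$ alone. At $u=0$,
\[
\partial_HU=2\log2,\qquad\partial_HV=0,\qquad\partial_uV=(\theta-1)^2\,\partial_u\phi(H,0)<0 .
\]
By compactness there are $c,C,u_*>0$ such that, on $I\times[0,u_*]$,
\[
1\le\partial_HU\le2,\qquad|\partial_uU|\le C,\qquad|\partial_HV|\le\frac c{2C},\qquad-C\le\partial_uV\le-c .
\]
These inequalities define a bounded convex set of matrices with determinant at most $-c/2$. The average of the Jacobian of $(U,V)$ along any segment in $I\times[0,u_*]$ lies in this set, so it has a bounded inverse. Therefore
\[
|H-H'|+|u-u'|\lesssim|U(H,u)-U(H',u')|+|V(H,u)-V(H',u')|\lesssim d .
\]
In case (i), $A=G_0-\phi(H,u)$ then gives $|A-A'|\lesssim d$. It remains to choose $r_*$ so that $r_*^{2\min I}\le u_*$ for both values of $u_*$.
\end{proof}

\subsection{The estimators and their error}

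A \emph{fit at level $j$} over a set $E\subset(0,\infty)$ is a point $(A',H',r')\in\R\times I\times E$ at which
\[
\max_{i=0,1,2}\big|\log Q_{j+i}-G_i(A',H',r')\big|
\]
is within $1/N$ of its infimum. Taking the first such point in a fixed dense sequence makes it measurable. Fix an integer $L$ with $2^L\ge\Lambda/r_*$.

\begin{definition}\label{def:est}
Let $\hat\jmath$ be the smallest $j\ge0$ with $Q_{j+1}\le4Q_j$, or $\infty$ if there is none, and let $\ell=\hat\jmath+L$.
\begin{enumerate}
\item The \textbf{coarse fit} is the fit at level $\ell$ over $(0,r_*]$. Call its first two coordinates $\hat A$ and $\hat H_c$.
\item The \textbf{fine fit} is the fit at level $0$ over $[1/r_*,\infty)$. Call its second coordinate $\hat H_f$.
\item Set $\tilde H=\hat H_c$ if $\hat\jmath\le L$, and $\tilde H=\hat H_f$ otherwise.
\item Let $\tilde\sigma^2$ be the point of $J$ nearest to $e^{\hat A}\delta_\ell^{-2\tilde H}$. If $H$ is known, use $H$ in place of $\tilde H$ here.
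\end{enumerate}
If $\tilde H$ or $\tilde\sigma^2$ calls for an undefined $Q_j$, set it equal to $\min I$ or $\min J$, respectively.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
On $\{\zeta_m\le\eta\}$ we have $|\log Q_j-\log q_j|\le2\zeta_m$ for $j\le m$. Suppose that $j+2\le m$ and $r_j\in E$. By \eqref{eq:G} and the triangle inequality, a fit at level $j$ over $E$ then satisfies
\begin{equation}\label{eq:fit}
\max_{i=0,1,2}|G_i(A',H',r')-G_i(A_j,H,r_j)|\le4\zeta_m+1/N .
\end{equation}

\emph{The Hurst index.} Take $m=2L+2$. We may assume $N_m\ge3$, since otherwise $\delta\gtrsim1$ and the bound is trivial. Suppose $\zeta_m\le\eta$. If $\hat\jmath\le L$, then \eqref{eq:test} gives $r_{\hat\jmath}<\Lambda$, so $r_\ell\le r_*$, and also $\ell+2\le m$. If $\hat\jmath>L$, then $Q_{L+1}>4Q_L$, so $r_L>1/\Lambda$ and $r_0\ge1/r_*$. In either case \eqref{eq:fit} applies to the fit that defines $\tilde H$, and Lemma \ref{lem:inverse} gives
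\[
|\tilde H-H|\lesssim\zeta_m+1/N .
\]
This also holds when $\zeta_m>\eta$, because $I$ is bounded. Lemma \ref{lem:Q} now gives $\|\tilde H-H\|_{L^2}\lesssim\sqrt\delta$.

\emph{The diffusion coefficient.} Let $j^*$ be the smallest $j\ge0$ with $r_j\le1/\Lambda$, and take $m=j^*+L+2$. Then $\delta_{j^*}\le\delta\vee2\Lambda\epsilon$, so $\delta_m\lesssim\delta\vee\epsilon$. We may again assume $N_m\ge3$, since otherwise $\delta\vee\epsilon\gtrsim1$. Suppose $\zeta_m\le\eta$. By \eqref{eq:test}, $\hat\jmath\le j^*$ and $r_{\hat\jmath}<\Lambda$. Thus $\ell+2\le m$ and $r_\ell\le r_*$, and \eqref{eq:fit} and Lemma \ref{lem:inverse}(i) give $|\hat A-A_\ell|\lesssim\zeta_m+1/N$.

Now $\log\os^2=A_\ell-2H\log\delta_\ell$, and projecting onto $J$ does not increase the error of the logarithm. Therefore
\[
|\tilde\sigma^2-\os^2|\lesssim\zeta_m+\frac1N+|\tilde H-H|\,(|\log\delta|+m).
\]
This also holds when $\zeta_m>\eta$, because $J$ is bounded. Since $m\sqrt\delta\lesssim2^{m/2}\sqrt\delta=\sqrt{\delta_m}$, taking $L^2$ norms gives
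\[
\|\tilde\sigma^2-\os^2\|_{L^2}\lesssim\sqrt{\delta\vee\epsilon}+\sqrt\delta\,|\log\delta| .
\]
When $H$ is known, the term containing $\tilde H-H$ is absent, and so is the logarithm.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Fix a base point at which $\epsilon=\epsilon_0/2$, $\os^2$ is the midpoint of $J$, and $H$ is the midpoint of $I$ or the known value. We compare it with a second point at which the increments have covariance matrix $\os^2\delta^{2H}\cT_N((1+g)f_r)$. Put
\[
\cD(g)=\av{g^2K_N^{f_r}f_r}.
\]
By \eqref{eq:traces}, the eigenvalues $\nu_j$ of $\cT_N(f_r)^{-1}\cT_N(gf_r)$ satisfy $\sum_j\nu_j^2\le\cD(g)$. If $\cD(g)\le1/4$, then $|\nu_j|\le1/2$, and the Kullback--Leibler divergence of the second law from the first is
\[
\frac12\sum_j\big(\nu_j-\log(1+\nu_j)\big)\le\frac12\sum_j\nu_j^2\le\frac18 .
\]
By Pinsker's inequality their total variation distance is at most $1/4$. Suppose a parameter differs by $\Delta$ between the two points. Any estimator then errs by at least $\Delta/2$, with probability at least $3/8$, at one of them. Its maximal $L^2$ error is therefore at least $\Delta/4$.

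\begin{lemma}\label{lem:info}
Let $\beta=(1-H)/8$ and $0<r\le N$. Then $\cD\big((1+r^2\lambda^2)^{-1}\big)\lesssim M$ and $\cD\big(|\lambda|^{-\beta}\big)\lesssim N$.
\end{lemma}

\begin{proof}
Let $\tilde f=f_0/|b_r|^2\le f_0$. By \eqref{eq:b} and Lemma \ref{lem:symbol}(b), $\tilde f\asymp f_r$, so \eqref{eq:K} gives $K_N^{f_r}f_r\asymp K_N^{\tilde f}\tilde f$. Multiplication by $b_r$ is an isometry from $\cP_{N-1}\subset L^2(f_0)$ onto a hyperplane of $\cP_N\subset L^2(\tilde f)$. Let $p\in\cP_N$ be a unit vector orthogonal to this hyperplane. By \eqref{eq:K}, with $K_0^{f_0}=0$,
\[
K_N^{\tilde f}\tilde f=K_{N-1}^{f_0}f_0+|p|^2\tilde f\le Nw_N+|p|^2\tilde f .
\]
Hence $\cD(g)\lesssim N\av{g^2w_N}+\av{g^2|p|^2\tilde f}$.

For $g=(1+r^2\lambda^2)^{-1}$, the first term is $\lesssim M$ by \eqref{eq:L1} and the second is at most $1$.

For $g=|\lambda|^{-\beta}$, Lemma \ref{lem:weight} gives $\av{g^2w_N}\lesssim1+N^{2\beta-1}\lesssim1$. By \eqref{eq:sandwich} and $F_N\le N$,
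\[
|p|^2\le K_N^{\tilde f}\le N^2\av{1/\tilde f}\lesssim N^2(1+r^2)\lesssim N^4 .
\]
Splitting the integral at $|\lambda|=\tau:=N^{-4/(1-H)}$, we obtain
\[
\av{g^2|p|^2\tilde f}\lesssim\tau^{-2\beta}+N^4\tau^{2-2H-2\beta}\le N+1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Below, $c>0$ is a sufficiently small constant.

\emph{Moving $\epsilon$.} Multiply both $\os^2$ and $\epsilon^2$ by $1+t$, where $t=cM^{-1/2}$, and keep $H$. The new point lies in $\Theta$. The $k$th term of $\os^2s_r$ is multiplied by
\[
\frac{(1+t)(1+r^2\lambda_k^2)}{1+(1+t)r^2\lambda_k^2}=1+\frac t{1+(1+t)r^2\lambda_k^2}.
\]
Thus $0\le g\le t/(1+r^2\lambda^2)$, and Lemma \ref{lem:info} gives $\cD(g)\le Ct^2M\le1/4$. The values of $\os^2$ differ by $t\os^2\gtrsim\sqrt{\epsilon_0}+\sqrt\delta$. This proves the bound for known $H$, and the same bound for unknown $H$.

Take $N=2^n$ with $\delta\le\epsilon$. The two points then do not depend on $n$, and the total variation bound $1/4$ holds for each such $n$. The $\sigma$-fields of these grids increase and generate the Borel $\sigma$-field of $C[0,T]$. The bound therefore holds for the laws of the paths, which proves the last assertion of the theorem.

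\emph{Moving $H$.} Replace $H$ by $H+t$ and $\os^2$ by $\os^2\delta^{-2t}$, where $t=c\sqrt\delta\le\beta/4$, and keep $\epsilon$. The new point lies in $\Theta$, because $\sqrt\delta\,|\log\delta|$ is bounded on $(0,T]$. The factor $\os^2\delta^{2H}$ in \eqref{eq:cov} is unchanged, and the $k$th term of $f_r$ is multiplied by $(c_{H+t}/c_H)|\lambda_k|^{-2t}$. By the mean value theorem,
\[
\big|(c_{H+t}/c_H)\,x^{-2t}-1\big|\lesssim t\,(x^{-\beta}+x^H)\qquad\text{for all }x>0 .
\]
Using $|\lambda_k|\ge|\lambda|$, we get
\[
|g|\,s_r\lesssim\frac t{1+r^2\lambda^2}\sum_k\big(|\lambda_k|^{-1-2H-\beta}+|\lambda_k|^{-1-H}\big)\lesssim\frac{t\,|\lambda|^{-1-2H-\beta}}{1+r^2\lambda^2}\le t|\lambda|^{-\beta}s_r .
\]
Lemma \ref{lem:info} gives $\cD(g)\le Ct^2N\le1/4$. The values of $H$ differ by $c\sqrt\delta$, and those of $\os^2$ by $\os^2|\delta^{-2t}-1|\gtrsim\sqrt\delta\,|\log\delta|$. Together with the first comparison, this proves the theorem.
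\end{proof}

\section{Some considerations on the practical use of the estimators}

If $H$ and $\epsilon$ are known, Theorem \ref{thm:bias} shows that $\mle/\Phi_H(\epsilon/\delta)$ is consistent whenever $\epsilon,\delta\to0$, and \eqref{eq:clt} gives confidence intervals. Without this correction, the usual intervals with relative variance $2/N$ are asymptotically valid for $\delta\asymp\epsilon^\alpha$ with $0<\alpha<4H/(4H+1)$. At the optimal step they must be recentred as in Theorem \ref{thm:main}(ii).

If $\epsilon$ is unknown, $\tilde\sigma^2$ can be applied directly to the finest available grid. For small $\epsilon$ it reaches the rate $\sqrt\epsilon$ of continuous observation once $\delta\le\epsilon/(\log\epsilon)^2$, or once $\delta\le\epsilon$ if $H$ is known. The estimator $\tilde H$ converges at rate $\sqrt\delta$ even when the two time scales are not separated.

These estimators use the exact form of \eqref{eq:model}, and we do not claim the same rates for other fast dynamics. Their tuning constants $r_*$ and $L$ depend only on $I$, through the explicit function $\Psi$, but we have not computed numerical values. Theorems \ref{thm:upper} and \ref{thm:lower} determine the minimax rates; the sharp minimax constants are not addressed here.

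\begin{thebibliography}{99}

\bibitem{AM} P. R. Alonso-Martin. Statistical inference for homogenization limits driven by Wiener or Hermite processes. arXiv:2604.27242, 2026.

\bibitem{ABP} P. R. Alonso-Martin, H. Boedihardjo and A. Papavasiliou. Statistical inference for the rough homogenization limit of multiscale fractional Ornstein--Uhlenbeck processes. \emph{Electron. Commun. Probab.} 30 (2025), no.~29. arXiv:2407.09703.

\bibitem{ABPsurvey} P. R. Alonso-Martin, H. Boedihardjo and A. Papavasiliou. Statistical inference for fractional diffusions. arXiv:2604.03722, 2026.

\bibitem{ABJT} R. Azencott, A. Beri, A. Jain and I. Timofeyev. Sub-sampling and parametric estimation for multiscale dynamics. \emph{Commun. Math. Sci.} 11 (2013).

\bibitem{BF} A. Brouste and M. Fukasawa. Local asymptotic normality property for fractional Gaussian noise under high-frequency observations. \emph{Ann. Statist.} 46 (2018).

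\bibitem{CKM} P. Cheridito, H. Kawaguchi and M. Maejima. Fractional Ornstein--Uhlenbeck processes. \emph{Electron. J. Probab.} 8 (2003), no.~3.

\bibitem{CM} C. H. Chong and F. Mies. Likelihood asymptotics of stationary Gaussian arrays. arXiv:2502.09229, 2025.

\bibitem{Dahlhaus} R. Dahlhaus. Efficient parameter estimation for self-similar processes. \emph{Ann. Statist.} 17 (1989).

\bibitem{GZ} G. Garegnani and A. Zanoni. Robust estimation of effective diffusions from multiscale data. arXiv:2109.03132, 2021.

\bibitem{GL} J. Gehringer and X.-M. Li. Functional limit theorems for the fractional Ornstein--Uhlenbeck process. \emph{J. Theoret. Probab.} 35 (2022).

\bibitem{HH} E. M. Haress and Y. Hu. Estimation of all parameters in the fractional Ornstein--Uhlenbeck model under discrete observations. arXiv:2004.05096, 2020.

\bibitem{IL} J. Istas and G. Lang. Quadratic variations and estimation of the local H\"older index of a Gaussian process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997).

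\bibitem{LSTW} F. Lindner, A. Schmei{\ss}er, F. Trolldenier and R. Wegener. Data-driven subsampling rates for diffusion parameter estimation of SDEs. arXiv:2606.13615, 2026.

\bibitem{MP} T. Manikas and A. Papavasiliou. Diffusion parameter estimation for the homogenized equation. arXiv:1807.00915, 2018.

\bibitem{MNT} A. M\'at\'e, P. Nevai and V. Totik. Szeg\H{o}'s extremum problem on the unit circle. \emph{Ann. of Math.} 134 (1991).

\bibitem{PS} G. A. Pavliotis and A. M. Stuart. Parameter estimation for multiscale diffusions. \emph{J. Stat. Phys.} 127 (2007).

\bibitem{Simon} B. Simon. The Christoffel--Darboux kernel. \emph{Proc. Sympos. Pure Math.} 79 (2008).

\bibitem{Tsybakov} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{ZP} F. Zhang and A. Papavasiliou. Maximum likelihood estimation for multiscale Ornstein--Uhlenbeck processes. \emph{Stochastics} 90 (2018).

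\end{thebibliography}

\end{document}
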